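\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{v_\alpha}
\newcommand{\vo}{v_\infty}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Sharp compactness results for critical equations]{Sharp compactness results for sign-changing solutions of critical elliptic equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

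\begin{abstract}
Let $\Om\subset\R^n$ be a smooth bounded domain. We study solutions of arbitrary sign of $-\Delta v+hv=|v|^{2^*-2}v$, $v\in H^1_0(\Om)$, under $C^1$ perturbations of $h$. For $n\ge7$ we give a necessary and sufficient condition on $h$ for the compactness of energy-bounded sequences: $h$ has no zero at which its gradient vanishes, and no boundary zero at which its gradient points along the inner normal. For $3\le n\le5$ we raise the compactness threshold of Cheikh Ali and Premoselli for sign-changing solutions, and we show that the new threshold is optimal whenever it is below the energy of two bubbles. For $n=6$ we locate the blow-up points at every energy level. The proofs rest on a Pohozaev identity for the difference between a solution and its regular part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $\Om\subset\R^n$, $n\ge3$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$, and let $2^*=\frac{2n}{n-2}$. For $h\in C^1(\oOm)$ we consider the problem
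\begin{equation}\label{eq}
\left\{\begin{aligned}-\Delta v+hv&=|v|^{2^*-2}v&&\text{in }\Om,\\ v&=0&&\text{on }\partial\Om.\end{aligned}\right.
\end{equation}
The \emph{energy} of a solution $v\in H^1_0(\Om)$ is $E(v)=\int_\Om|v|^{2^*}dx$. We set
\[
I_h(\Om)=\inf_{v\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om(|\nabla v|^2+hv^2)\,dx}{\|v\|_{2^*}^2},
\]
and $K_n$ is the best Sobolev constant. The standard bubbles
\[
U_{\mu,\xi}(x)=\mu^{-\frac{n-2}2}U_0\Big(\frac{x-\xi}\mu\Big),\qquad U_0(x)=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{-\frac{n-2}{2}},
\]
have energy $K_n^{-n}$ in $\R^n$. A \emph{perturbed sequence} is a sequence $(\va)$ of solutions of \eqref{eq} with potentials $h_\alpha$ such that $h_\alpha\to h$ in $C^1(\oOm)$. We call it \emph{compact} if it is precompact in $C^2(\oOm)$. A point $x_0\in\oOm$ is a \emph{blow-up point} if, along a subsequence, $|\va(x_\alpha)|\to\infty$ for some $x_\alpha\to x_0$.

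Cheikh Ali and Premoselli \cite{CAP} assumed that $-\Delta+h$ is coercive, that $I_h(\Om)<K_n^{-2}$, and that
\begin{equation}\label{old}
\limsup_{\alpha\to\infty}E(\va)\le K_n^{-n}+I_h(\Om)^{\frac n2}.
\end{equation}
They proved compactness if $3\le n\le5$ and the $\va$ change sign, and also if $n\ge7$ and $h$ has no zero in $\oOm$. They asked whether any energy bound suffices in the second case. For negative constant potentials this goes back to Devillanova and Solimini \cite{DS}, and Carletti and Premoselli \cite{CP} have recently proved it for every $h$ without zeros. See also \cite{Esp} for interior estimates and \cite{PV} for closed manifolds.

Our first result identifies the zeros of $h$ that are responsible for blow-up. For $\Psi\in C^1(\oOm)$ let
\begin{align*}
\cZ(\Psi)={}&\{x\in\Om:\ \Psi(x)=0,\ \nabla\Psi(x)=0\}\\
&\cup\{x\in\partial\Om:\ \Psi(x)=0,\ \nabla\Psi(x)=-b\,\nu(x)\text{ for some }b\ge0\}.
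\end{align*}

\begin{theo}\label{thA}
Let $n\ge7$ and $h\in C^1(\oOm)$. A point $x_0\in\oOm$ is a blow-up point of some energy-bounded perturbed sequence if and only if $x_0\in\cZ(h)$. In particular, all energy-bounded perturbed sequences are compact if and only if $\cZ(h)=\emptyset$.
\end{theo}

Nothing is assumed on $-\Delta+h$, and $h$ may change sign. By Sard's theorem, the condition $\cZ(h)=\emptyset$ holds on an open and \emph{dense} subset of $C^1(\oOm)$, unlike the condition of \cite{CAP,CP}. The sign of $b$ matters. In the unit ball compactness holds for $h=|x|^2-1$, while for $h=1-|x|^2$ every boundary point is a blow-up point of some sequence.

In low dimensions the role of $\cZ(h)$ is played by the singular zeros of the weak limit. For a solution $v$ of \eqref{eq} let
\[
\cS(v)=\{x\in\Om:\ v(x)=0,\ \nabla v(x)=0\}\cup\{x\in\partial\Om:\ \nabla v(x)=0,\ D^2v(x)=0\},
\]
and define, with $\inf\emptyset=+\infty$,
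\[
\Lambda_h=\inf\{E(v):\ v\not\equiv0\text{ solves \eqref{eq} and }\cS(v)\ne\emptyset\}.
\]

\begin{theo}\label{thB}
Let $3\le n\le5$ and let $-\Delta+h$ be coercive. Then $\Lambda_h\ge2I_h(\Om)^{\frac n2}$, and the following hold.
\begin{enumerate}
\item[(a)] A perturbed sequence of sign-changing solutions is compact if
\[
\limsup_{\alpha\to\infty}E(\va)<K_n^{-n}+\min\{\Lambda_h,\,K_n^{-n}\}.
\]
\item[(b)] If $n\in\{4,5\}$ and $\cZ(h)=\emptyset$, any perturbed sequence is compact if
\[
\limsup_{\alpha\to\infty}E(\va)<K_n^{-n}+\min\{\Lambda_h,\,K_n^{-n}+I_h(\Om)^{\frac n2}\}.
\]
\item[(c)] If $\Lambda_h<\infty$, there is a perturbed sequence of sign-changing solutions with $\|\va\|_\infty\to\infty$ and $E(\va)\to K_n^{-n}+\Lambda_h$.
\end{enumerate}
\end{theo}

When $I_h(\Om)<K_n^{-2}$, the threshold in (a) exceeds \eqref{old} by at least the positive amount $\min\{I_h(\Om)^{n/2},K_n^{-n}-I_h(\Om)^{n/2}\}$. Whenever the minimum in (a) or (b) equals $\Lambda_h$, part (c) shows that $K_n^{-n}+\Lambda_h$ is exactly the first level of sign-changing blow-up. Remark \ref{examples} shows that this case occurs, and that for $n=4,5$ the bound $2K_n^{-n}$ in (a) cannot be raised in general. We do not determine the first blow-up level in the remaining cases.

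The necessary condition in Theorem \ref{thA} has a six-dimensional counterpart. Both hold under the following assumption, which allows unbounded energies:
\begin{equation}\label{A}
\begin{gathered}
\text{there are a solution $\vo$ of \eqref{eq} and a finite set $F\subset\oOm$}\\
\text{such that $\va\to\vo$ locally uniformly in $\oOm\setminus F$.}
\end{gathered}
\end{equation}
Every energy-bounded perturbed sequence has a subsequence satisfying \eqref{A}.

\begin{theo}\label{thC}
Let $x_0$ be a blow-up point of a perturbed sequence satisfying \eqref{A}.
\begin{itemize}
\item If $n\ge7$, then $x_0\in\cZ(h)$.
\item If $n=6$, then $x_0\in\cZ(h-2\kappa\vo)$ for some $\kappa\in[-1,1]$.
\end{itemize}
\end{theo}

For $n=6$ this gives $|h(x_0)|\le2|\vo(x_0)|$, whatever the number and the shape of the bubbles. In particular, there is no boundary blow-up with bounded energy if $h\neq0$ on $\partial\Om$. For the Br\'ezis--Nirenberg problem \cite{BN}, where $h\equiv-\lambda$, this answers \cite[Open Question 8]{LVWW} negatively for $n=6$, $\lambda>0$ and bounded energies. The dimensions $n\ge7$ were treated in \cite{CP}. We do not know which values $\kappa\in(-1,1)$ occur.

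The optimality in Theorems \ref{thA} and \ref{thB} comes from a classification of the blow-ups with one bubble, that is, of the form
\begin{equation}\label{one}
\va=\vo\pm U_{\mu_\alpha,\xi_\alpha}+o(1)\ \text{ in }H^1(\Om),\qquad \xi_\alpha\to x_0,\qquad \frac{\mu_\alpha}{d(\xi_\alpha,\partial\Om)}\to0.
\end{equation}

\begin{theo}\label{thD}
Let $x_0\in\oOm$ and let $\vo$ be a solution of \eqref{eq}, with $\vo\not\equiv0$ if $n\le5$. A perturbed sequence satisfying \eqref{one} exists
\begin{itemize}
\item when $n\ge7$, for a given sign, if and only if $x_0\in\cZ(h)$;
\item when $n=6$, for a given sign, if and only if $x_0\in\cZ(h\mp2\vo)$;
\item when $3\le n\le5$, for at least one sign, if and only if $x_0\in\cS(\vo)$.
\end{itemize}
\end{theo}

No symmetry or nondegeneracy is required. As in Theorems \ref{thA} and \ref{thB}, the blowing-up solutions solve perturbed equations; we make no claim of non-compactness for a fixed $h$.

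The closest earlier results are the following. On closed manifolds, Premoselli and V\'etois \cite{PV}, extending work of Druet \cite{Dr} on positive solutions, showed that the analogue of $h$, $h\mp2\vo$ or $\vo$ vanishes at the concentration point of a single bubble. They also constructed blowing-up solutions at degenerate zeros of these functions, under symmetry assumptions when $n\le5$. In domains, the relation $h=\pm2\vo$ for $n=6$ is obtained in \cite{CAP} under \eqref{old}. The exclusion of boundary points there uses $h\ne0$, and Theorem \ref{thD} shows that such an assumption is needed. Six-dimensional examples with constant potential are in \cite{PiVa,LVWW}. For constant potentials and $\vo\equiv0$, one-bubble blow-up is analysed by He, Liu, Wei and Wu \cite{HLWW}, where singular zeros of eigenfunctions appear.

\subsection{Strategy of proof and outline of the paper}

Near a blow-up point we write $\va=u_\alpha+w_\alpha$, where $u_\alpha$ is a bounded local solution of the same equation with the same boundary values as $\va$. We then apply Pohozaev's identity to $w_\alpha$. The resulting flux terms are quadratic in $w_\alpha$, hence negligible on spheres of fixed radius. For $n\ge6$ an $L^q$ estimate is enough to compare the remaining terms, and no description of the bubbles is needed. As in \cite{DS}, the vector field is chosen so that the integral over $\partial\Om$ has a sign.

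For the converse we use a Lyapunov--Schmidt reduction in the manner of \cite{Rey,RV}, and the same identity computes the reduced equations. We solve these by adjusting the potential. Reading a potential off a prescribed function is a known device, see for instance \cite{DL}. Here it is applied in a small ball away from $x_0$, which also removes any degeneracy of $\vo$.

Section \ref{sec2} contains the identity and the estimates. Section \ref{sec3} proves the necessary conditions. Section \ref{sec4} contains the constructions and the proofs of Theorems \ref{thA} and \ref{thB}. Two technical statements are proved in Appendix \ref{app}.

\section{A Pohozaev identity and pointwise estimates}\label{sec2}

We write
\[
p=2^*-1,\qquad k=\tfrac{n-2}2,\qquad f(s)=|s|^{p-1}s,\qquad D_r=\Om\cap B_r(x_0),
\]
where $r$ is always small. The index $\alpha$ is often omitted.

We use the following standard facts. Solutions of \eqref{eq} belong to $C^{2,\beta}(\oOm)$ for $\beta<1$, and a perturbed sequence that is bounded in $L^\infty$ is compact. By Struwe's theorem \cite{St}, a subsequence of an energy-bounded perturbed sequence is, up to $o(1)$ in $H^1$, the sum of its weak limit $\vo$ and of finitely many concentrating rescalings of nonzero solutions of $-\Delta V=f(V)$ in $\R^n$. The energies add up, and the scale of each bubble is negligible with respect to its distance to $\partial\Om$. By \cite{BK}, the convergence to $\vo$ is locally uniform away from the concentration points, which gives \eqref{A}. Each profile $V$ has energy at least $K_n^{-n}$. It has energy at least $2K_n^{-n}$ if it changes sign, and otherwise it is a standard bubble up to sign \cite{CGS}. Consequently, along such a subsequence,
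\begin{equation}\label{struwe}
\|\va\|_\infty\to\infty\ \text{ and }\ \lim E(\va)<E(\vo)+2K_n^{-n}\quad\Longrightarrow\quad\text{\eqref{one} holds}.
\end{equation}

\subsection{The identity}

Let $O=\Om$ or $O=D_r$. Let $u,H\in C^1(\overline O)$, and let $w\in C^2(\overline O)$ vanish on $\partial\Om\cap\partial O$. Set
\begin{equation}\label{RN}
R=-\Delta w+Hw-f(u+w)+f(u),\qquad N=f(u+w)-f(u)-f'(u)w.
\end{equation}
For bounded $u$ we have
\begin{equation}\label{Nb}
|N|\le C|w|^p\ \ (n\ge7),\qquad|N|\le w^2\ \ (n=6),\qquad|N|\le C(w^2+|w|^p)\ \ (n\le5).
\end{equation}
We consider vector fields $X=e+\tau(x-y)$ with $e,y\in\R^n$ and $\tau\in\R$. They form a space of dimension $n+1$. Let $\cL_X\varphi=X\cdot\nabla\varphi+k\tau\varphi$, and define the linear forms
\begin{align*}
\Theta(X)&=\int_{\partial\Om\cap\partial O}(X\cdot\nu)(\partial_\nu w)^2\,d\sigma,\\
P(X)&=\int_ON\,\cL_Xu\,dx-\int_O\Big(\tau H+\frac12X\cdot\nabla H\Big)w^2\,dx-\frac12\Theta(X).
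\end{align*}

\begin{lemme}\label{poho}
With a constant depending only on $n$ and on bounds for $X,\tau,u,H$,
\[
\Big|P(X)-\int_OR\,\cL_Xw\,dx\Big|\le C\int_{\Om\cap\partial O}\big(|\nabla w|^2+w^2+|w|^{2^*}\big)\,d\sigma.
\]
\end{lemme}

\begin{proof}
Let $\mathcal F(x,w)=\frac1{2^*}(|u+w|^{2^*}-|u|^{2^*})-f(u)w-\frac12Hw^2$, so that $R=-\Delta w-\partial_w\mathcal F$. Integrating by parts,
\begin{align*}
\int_OR\,\cL_Xw={}&\int_O\big(\tau(n\mathcal F-kw\,\partial_w\mathcal F)+X\cdot\nabla_x\mathcal F\big)\\
&+\int_{\partial O}\Big(\big(\tfrac12|\nabla w|^2-\mathcal F\big)X\cdot\nu-\partial_\nu w\,\cL_Xw\Big).
\end{align*}
Since $n/2^*=k$, $n-k=kp$ and $uf'(u)=pf(u)$, we have
\[
n\mathcal F-kw\,\partial_w\mathcal F=kuN-Hw^2,\qquad\nabla_x\mathcal F=N\nabla u-\tfrac12w^2\nabla H.
\]
The part of the boundary integral over $\partial\Om$ equals $-\frac12\Theta(X)$. On the remaining part we use $|\mathcal F|\le C(w^2+|w|^{2^*})$.
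\end{proof}

\subsection{The regular part of a blowing-up sequence}

On a bounded open set $G$ let $\cI g(x)=\int_G|x-y|^{2-n}g(y)\,dy$. Splitting according to which of $|x-z|$ and $|z-y|$ is larger gives
\[
\int_G|x-z|^{2-n}|z-y|^{2-n}dz\le C(\operatorname{diam}G)^2|x-y|^{2-n}\quad\text{for }x,y\in G.
\]
By iteration, if $a(\operatorname{diam}G)^2$ is small and $\varphi,g\ge0$ are bounded, then
\begin{equation}\label{absorb}
\varphi\le a\,\cI\varphi+\cI g\quad\Longrightarrow\quad\varphi\le2\,\cI g.
\end{equation}

\begin{lemme}\label{regular}
Assume \eqref{A} and let $x_0\in F$. For $\delta>0$ small and $\alpha$ large, $\va=u_\alpha+w_\alpha$ in $D_\delta$, where:
\begin{enumerate}
\item[(i)] $u_\alpha\to\vo$ uniformly in $D_\delta$ and in $C^2(\overline{D_r})$ for all $r<\delta$;
\item[(ii)] $w_\alpha=0$ on $\partial D_\delta$, and $R=0$ in \eqref{RN} for $(u,H,w)=(u_\alpha,h_\alpha,w_\alpha)$;
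\item[(iii)] $|w_\alpha|\le C\,\cI(|w_\alpha|^p)$ in $D_\delta$.
\end{enumerate}
\end{lemme}

\begin{proof}
Choose $\delta$ so that $\overline{D_\delta}\cap F=\{x_0\}$. We look for $u_\alpha=\vo+z$ with
\[
-\Delta z=f(\vo+z)-f(\vo)-h_\alpha z+(h-h_\alpha)\vo\ \text{ in }D_\delta,\qquad z=\va-\vo\ \text{ on }\partial D_\delta.
\]
The boundary data tend to $0$ uniformly, and the Green operator of $D_\delta$ has norm at most $\delta^2$ on $L^\infty$. For $\delta$ small, the contraction principle in $\{\|z\|_\infty\le1\}$ gives a solution with $\|z\|_\infty\to0$. Elliptic estimates give (i). Both $u_\alpha$ and $\va$ solve the equation with potential $h_\alpha$, whence (ii). Finally $|\Delta w_\alpha|\le C(|w_\alpha|+|w_\alpha|^p)$ with $C$ independent of $\delta$. The maximum principle and \eqref{absorb} give (iii) for $\delta$ small.
\end{proof}

\subsection{Estimates for one bubble}

The next estimates serve both for the necessary conditions and for the constructions. Let $(G,O)=(\Om,\Om)$ or $(D_\delta,D_{\delta/2})$. Write $U=U_{\mu,\xi}$ and $d=d(\xi,\partial\Om)$. A \emph{one-bubble configuration} is a sequence $(u,H,w,\mu,\xi)$ with the following properties.
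\begin{enumerate}
\item[(B1)] $\xi\to x_0$ and $\mu/d\to0$. The functions $u$ are uniformly bounded in $G$ and vanish on $\partial\Om\cap\partial G$, and $(u,H)\to(u_\infty,H_\infty)$ in $C^2(\overline O)\times C^1(\oOm)$.
\item[(B2)] $w\in C(\overline G)\cap C^2(G)\cap C^2(\overline O)$ vanishes on $\partial G$, and $\|w-U\|_{L^{2^*}(G)}\to0$. Moreover $|R|\le CU^p$ and $|w|\le C\,\cI(|w|^p+U^p)$ in $G$.
\end{enumerate}
The forms $P$ and $\Theta$ are computed on $O$. If $x_0\in\partial\Om$, we denote by $y$ the point of $\partial\Om$ nearest to $\xi$, so that $\xi=y-d\nu(y)$. We then call $X$ \emph{tangential} if $X=e+\tau(x-y)$ with $e\perp\nu(y)$ and $e,\tau$ bounded. Let $M=\int_{\R^n}U_0^p$ and, for $n\ge5$, $M'=\int_{\R^n}U_0^2$.

\begin{prop}\label{est}
For a one-bubble configuration the following hold.
\begin{enumerate}
\item[(i)] $|w|+(\mu+|x-\xi|)|\nabla w|\le CU$ in $O$, and $\mu^kw(\xi+\mu\,\cdot)\to U_0$ in $C^1_{loc}(\R^n)$.
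\item[(ii)] $\mu^{-k}N\,dx\rightharpoonup M\delta_{x_0}$ as measures on $\overline O$. If $n\ge5$, also $\mu^{-2}w^2dx\rightharpoonup M'\delta_{x_0}$.
\item[(iii)] If $x_0\in\Om$, then $\Theta(X)=O(\mu^{n-2})$. If $x_0\in\partial\Om$, then, with $\gamma=\gamma(n)>0$,
\[
\Theta(\nu(y))=(\gamma+o(1))\mu^{n-2}d^{1-n},\qquad\Theta(X)=o(\mu^{n-2}d^{2-n})\ \text{ for tangential }X.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $W=|w|/U$, extended by zero outside $G$. Transport $W$ to $\mathbb S^n$ by the stereographic projection adapted to $(\mu,\xi)$. Up to constants, the volume element is $U^{2^*}dx$, and the chordal distance to the power $2-n$ is $|x-x'|^{2-n}/(U(x)U(x'))$. So (B2) reads
\[
W(\zeta)\le C\int_{\mathbb S^n}|\zeta-\zeta'|^{2-n}\big(W(\zeta')^p+1\big)\,d\zeta',\qquad\|W\mathbf 1_{\{W>2\}}\|_{2^*}\to0.
\]
Fix $q>np/2$. Each $W$ is bounded, and the Hardy--Littlewood--Sobolev and H\"older inequalities give
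\[
\|W\|_q\le C+C\|W\mathbf 1_{\{W>2\}}\|_{2^*}^{p-1}\|W\|_q.
\]
Hence $\|W\|_q\le C$, and the integral inequality then gives $\|W\|_\infty\le C$. It follows that
\[
|\Delta w|\le C(U+U^p)\le C(\mu+|x-\xi|)^{-2}U.
\]
Elliptic estimates on balls of radius comparable to $\mu+|x-\xi|$ give the gradient bound and the $C^1_{loc}$ convergence.

(ii) After rescaling, this follows from (i), \eqref{Nb} and dominated convergence. For $n\le5$ we also use
\begin{equation}\label{L2}
\int_\Om U^2=O(\mu),\ O(\mu^2|\ln\mu|),\ O(\mu^2)\qquad\text{for }n=3,4,5\text{ respectively},
\end{equation}
which is $o(\mu^k)$ in each case.

(iii) The interior case follows from (i). Let $x_0\in\partial\Om$ and $\bar w(z)=\mu^{-k}d^{n-2}w(y+dz)$. The rescaled domains converge to the half-space $\{z\cdot\nu(x_0)<0\}$, and the image of $\xi$ converges to $z_0=-\nu(x_0)$. By (i),
\begin{gather*}
|\bar w|+|z+\nu(y)|\,|\nabla\bar w|\le C|z+\nu(y)|^{2-n},\\
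|\Delta\bar w|\le Cd^2|z+\nu(y)|^{2-n}+C(\mu/d)^2|z+\nu(y)|^{-n-2}.
\end{gather*}
Also $\mu^{-k}\int_{B_{\rho\mu}(\xi)}(-\Delta w)\to\int_{B_\rho}U_0^p$ for each $\rho$. Together with $|\Delta w|\le C(U+U^p)$, this gives $-\Delta\bar w\rightharpoonup M\delta_{z_0}$. Thus $\bar w$ converges to $M$ times the Green function of the half-space with pole $z_0$, locally in $C^1$ away from $z_0$ and up to the boundary. On the boundary, $(\partial_\nu\bar w)^2$ is dominated by $C(1+|z|)^{2-2n}$ and converges to $c(1+|z|^2)^{-n}$ with $c>0$. This gives the expansion of $\Theta(\nu(y))$.

If $X$ is tangential, then $d^{-1}(X\cdot\nu)(y+dz)$ is bounded by $C|z|$ and converges, along subsequences, to a linear function of $z$. Since $|z|(1+|z|)^{2-2n}$ is integrable in dimension $n-1$, dominated convergence applies. The limiting integral vanishes by oddness.
\end{proof}

\begin{corol}\label{lowexp}
Let $3\le n\le5$ and consider a one-bubble configuration. If $x_0\in\Om$, then
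\begin{equation}\label{expint}
\mu^{-k}P(X)\to M\cL_Xu_\infty(x_0)\quad\text{for each fixed }X.
\end{equation}
If $x_0\in\partial\Om$ and $\theta=\mu^kd^{1-n}$, then
\begin{equation}\label{expnor}
\mu^{-k}P(\nu(y))=M\partial_\nu u_\infty(x_0)-\big(\tfrac\gamma2+o(1)\big)\theta+o(1).
\end{equation}
If in addition $\theta=O(1)$, then
\begin{equation}\label{exptan}
P(X)=M\mu^k\cL_Xu(\xi)+o(d\mu^k)\quad\text{for tangential }X.
\end{equation}
\end{corol}

\begin{proof}
The first two formulas follow from Proposition \ref{est} and \eqref{L2}. For tangential $X$ we have $\cL_Xu(\xi)=O(d)$, and $\cL_Xu$ is uniformly Lipschitz. Moreover $\int|N||x-\xi|\le C\mu^{k+1}+C\int_\Om U^2$. Hence
\[
P(X)=\big(M+o(1)\big)\mu^k\cL_Xu(\xi)+O\Big(\mu^{k+1}+\int_\Om U^2\Big)+o(\theta d\mu^k).
\]
If $\theta=O(1)$, then $d\mu^k\ge c\mu^{kn/(n-1)}$. The exponent equals $\frac34,\frac43,\frac{15}8$ for $n=3,4,5$, so $\int_\Om U^2=o(d\mu^k)$ by \eqref{L2}. Since $\mu=o(d)$, \eqref{exptan} follows.
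\end{proof}

\section{Necessary conditions for blow-up}\label{sec3}

\subsection{The dimensions $n\ge6$}

\begin{proof}[Proof of Theorem \ref{thC}]
Pass to a subsequence that blows up at $x_0$. Then $x_0\in F$; let $u,w$ be given by Lemma \ref{regular}. Since $u$ is bounded, $w\not\equiv0$. Put
\[
m=\int_{D_\delta}|w|^p,\qquad s=\int_{D_\delta}w^2,
\]
and fix $1<q<\frac n{n-2}$. Lemma \ref{regular}(iii) gives $\|w\|_q\le Cm$. Moreover $w\to0$ uniformly outside every neighbourhood of $x_0$. So, for each fixed $t>0$,
\[
\int_{\{|w|\le t\}}|w|^p\le\|w\|_q\,\big\|\min(|w|,t)^{p-1}\big\|_{q'}=o(m).
\]
As $p\le2$, it follows that $m\le2t^{p-2}s$ for $\alpha$ large. Letting $t\to\infty$ we get $m=o(s)$ if $n\ge7$, while $m=s$ if $n=6$.

For fixed $0<r<\delta$ we have
\[
\int_{D_\delta\setminus D_{r/2}}w^2\le\|w\|_1\sup_{D_\delta\setminus D_{r/2}}|w|=o(s).
\]
In this region $|\Delta w|\le C|w|$, so elliptic estimates give $|\nabla w|^2+w^2=o(s)$ on $\oOm\cap\partial B_r(x_0)$. With \eqref{Nb} we obtain, along a subsequence,
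\begin{equation}\label{kappa}
s^{-1}w^2dx\rightharpoonup\delta_{x_0},\qquad s^{-1}N\,dx\rightharpoonup\kappa\,\delta_{x_0},
\end{equation}
where $\kappa=0$ if $n\ge7$ and $|\kappa|\le1$ if $n=6$.

Let $\Psi=h-2\kappa\vo$ and $X=e+\tau(x-x_0)$. Lemma \ref{poho} in $O=D_r$ gives $P(X)=o(s)$. Since $k=2$ when $n=6$, this means that
\begin{equation}\label{key}
\tau\Psi(x_0)+\frac12e\cdot\nabla\Psi(x_0)=-\lim_{\alpha\to\infty}\frac{\Theta(X)}{2s}.
\end{equation}
If $x_0\in\Om$, then $\Theta=0$, and $\Psi(x_0)=|\nabla\Psi(x_0)|=0$. If $x_0\in\partial\Om$, take any $\tau\in\R$ and any $e$ with $e\cdot\nu(x_0)>0$. For $r$ small, $X\cdot\nu>0$ on $\partial\Om\cap B_r(x_0)$, so the left side of \eqref{key} is nonpositive. As $\tau$ is arbitrary, $\Psi(x_0)=0$. As $e$ is arbitrary in an open half-space, $\nabla\Psi(x_0)=-b\nu(x_0)$ with $b\ge0$.
\end{proof}

\subsection{Vanishing weak limit}

\begin{prop}\label{zero}
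Let $n\ge4$ and let $-\Delta+h$ have trivial kernel in $H^1_0(\Om)$. If a perturbed sequence of nonzero solutions satisfies \eqref{A} with $\vo\equiv0$, then $\cZ(h)\ne\emptyset$.
\end{prop}

\begin{proof}
Let $z_\alpha=\va/\|\va\|_2$. Along a subsequence, $z_\alpha\to z$ weakly in $L^2(\Om)$ and in $C^1_{loc}(\oOm\setminus F)$. The limit satisfies $-\Delta z+hz=0$ in $\Om\setminus F$ and vanishes on $\partial\Om\setminus F$. Let $\varphi\in C^2(\oOm)$ vanish on $\partial\Om$, and let $\chi_\ve$ be a cut-off at scale $\ve$ equal to $1$ near $F$. Since $n\ge4$, $\Delta(\chi_\ve\varphi)$ is bounded in $L^2$, and its support shrinks to $F$. Testing with $(1-\chi_\ve)\varphi$ and letting $\ve\to0$ gives $\int z(-\Delta+h)\varphi=0$. Hence $z=0$.

Thus, along a subsequence, $z_\alpha^2dx$ converges to a probability measure carried by $F$. Let $x_0$ be one of its atoms. Apply Lemma \ref{poho} in $D_r$ with $u=0$, $H=h_\alpha$ and $w=\va$. We obtain \eqref{key} with $\Psi=h$ and $s=\int_{D_r}\va^2$, and conclude as above that $x_0\in\cZ(h)$.
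\end{proof}

\subsection{One bubble}

For $x_0\in\Om$ let $\cJ\psi=(\psi(x_0),\nabla\psi(x_0))\in\R^{n+1}$. For $x_0\in\partial\Om$ let $\nu_0=\nu(x_0)$, let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\nu_0^\perp$, and let
\[
\cJ\psi=\big(\partial_\nu\psi(x_0),\,D^2\psi(x_0)[\nu_0,e_1],\dots,D^2\psi(x_0)[\nu_0,e_{n-1}]\big)\in\R^n.
\]
For a solution $v$ of \eqref{eq},
\begin{equation}\label{SJ}
x_0\in\cS(v)\iff\cJ v=0.
\end{equation}
Indeed, at a boundary point the tangential Hessian of $v$ is a multiple of $\partial_\nu v$, and $\Delta v=0$.

\begin{proof}[Proof of the necessity in Theorem \ref{thD}]
Replacing $\va$ by $-\va$ if necessary, we assume \eqref{one} with the sign $+$. Then \eqref{A} holds with $F=\{x_0\}$, and Lemma \ref{regular} provides a one-bubble configuration with $u_\infty=\vo$. For $n\ge7$, Theorem \ref{thC} applies. For $n=6$ we have $M=M'$, so $\kappa=1$ in \eqref{kappa} by Proposition \ref{est}(ii).

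Let $n\le5$. Lemma \ref{poho} and Proposition \ref{est}(i) give $P(X)=O(\mu^{2k})$. If $x_0\in\Om$, then \eqref{expint} yields $\cJ\vo=0$. If $x_0\in\partial\Om$, then \eqref{expnor} yields $\theta=O(1)$. In particular $\mu^{2k}=o(d\mu^k)$, and \eqref{exptan} gives $\cL_Xu(\xi)=o(d)$ for tangential $X$. Since $u\to\vo$ in $C^2$ and $u=0$ on $\partial\Om$, Taylor's formula gives, for bounded $e\perp\nu(y)$,
\begin{equation}\label{taylor}
\begin{aligned}
d^{-1}\cL_{x-y}u(\xi)&=-(k+1)\partial_\nu u(y)+o(1),\\
d^{-1}\partial_eu(\xi)&=-D^2u(y)[\nu(y),e]+o(1).
\end{aligned}
\end{equation}
Hence $\cJ\vo=0$ in this case too, and \eqref{SJ} concludes the proof.
\end{proof}

\section{Blowing-up solutions and proof of the main theorems}\label{sec4}

\subsection{The reduction}

The following statement is proved in Appendix \ref{app}.

\begin{prop}\label{red}
Let $T$ be a closed Euclidean ball, and let $t\mapsto(u_t,H_t)$ be continuous from $T$ to $C^2(\oOm)\times C^1(\oOm)$, with $u_t=0$ on $\partial\Om$. Assume that $L_t=-\Delta+H_t-f'(u_t)$ has trivial kernel in $H^1_0(\Om)$ for all $t\in T$. Then there are $\ve_0>0$ and functions $w=w_{t,\mu,\xi}\in C^2(\oOm)\cap H^1_0(\Om)$, defined for $t\in T$ and $0<\mu\le\ve_0d(\xi,\partial\Om)$, such that:
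\begin{enumerate}
\item[(i)] along any sequence with $\mu/d\to0$ and with $t$ and $\xi$ convergent, $(u_t,H_t,w,\mu,\xi)$ is a one-bubble configuration on $\Om$, and $\|w-U\|_{H^1(\Om)}\to0$;
\item[(ii)] $P(X)$ is continuous in $(t,\mu,\xi)$, and if $P(X)=0$ for all $X$, then $R=0$.
\end{enumerate}
\end{prop}

Since $T$ is compact, the expansions of Section \ref{sec2} hold uniformly in $t\in T$.

\subsection{An auxiliary family}

Call $(h,\vo,x_0)$ \emph{realised} if some perturbed sequence satisfies \eqref{one} with the sign $+$. By a diagonal argument, the realised triples form a closed subset of $C^1(\oOm)\times H^1_0(\Om)\times\oOm$.

Fix an open ball $\omega$ with $\overline\omega\subset\Om\setminus\{x_0\}$. If $\vo\not\equiv0$, we choose it so that $\vo$ has no zero in $\overline\omega$. Let $0\le\eta_0\in C_c^\infty(\omega)$ be nonzero and let $L^0=-\Delta+h-f'(\vo)$. Then $L^0+\ve\eta_0$ has trivial kernel for all small $\ve>0$. Otherwise, normalised kernel elements $\varphi_\ve$ converge along a sequence $\ve\to0$ to some $0\neq\varphi\in\ker L^0$. Testing their equation with $\varphi$ gives $\int\eta_0\varphi_\ve\varphi=0$. So $\varphi$ vanishes on an open set, which contradicts unique continuation. We fix such an $\eta=\ve\eta_0$ and set $L=L^0+\eta$.

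Let $q_t\in C^\infty(\oOm)$ and $g_t\in C^\infty_c(\omega)$ depend linearly on a finite-dimensional parameter $t$. Let $0<\beta<\min(1,p-1)$. For small $t$, the implicit function theorem gives a $C^1$ family $t\mapsto u_t\in C^{2,\beta}(\oOm)$ such that $u_0=\vo$, $u_t=0$ on $\partial\Om$, and
\begin{equation}\label{aux}
-\Delta u_t+H_tu_t=f(u_t)+\eta\vo+g_t,\qquad H_t=h+\eta+q_t.
\end{equation}
Its derivative at $0$ is $\partial_tu_t=L^{-1}(\partial_tg_t-\vo\partial_tq_t)$. Proposition \ref{red} applies on a small ball $T$ centred at $0$.

Suppose that we find a sequence of parameters with
\begin{equation}\label{goal}
t\to0,\qquad\xi\to x_0,\qquad\mu/d\to0,\qquad P(X)=0\ \text{ for all }X.
\end{equation}
Then $R=0$, so $v=u_t+w$ also solves \eqref{aux}, and $v\to\vo$ in $C^1(\overline\omega)$ by Proposition \ref{est}(i). If $\vo\not\equiv0$, then $v$ solves \eqref{eq} with the potential
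\begin{equation}\label{pot}
\tilde h=h+q_t+\frac{\eta(v-\vo)-g_t}{v},
\end{equation}
where the last term is zero outside $\omega$. Since $\tilde h\to h$ in $C^1(\oOm)$, the triple $(h,\vo,x_0)$ is realised. If $\vo\equiv0$ we shall take $g_t=0$. Then $(h+\eta,0,x_0)$ is realised, and so is $(h,0,x_0)$, on letting $\ve\to0$. In both cases it suffices to obtain \eqref{goal}.

When $n\le5$ we need the following lemma, also proved in Appendix \ref{app}.

\begin{lemme}\label{jets}
If $3\le n\le5$, the linear map $g\mapsto\cJ L^{-1}g$, defined on $C^\infty_c(\omega)$, is onto.
\end{lemme}

\subsection{Proof of the sufficiency in Theorem \ref{thD}}

The sign $-$ for $\vo$ corresponds to the sign $+$ for $-\vo$. So we work with the sign $+$.

\medskip

\noindent\textbf{Case 1: $n\ge6$.} Let $\Psi_t=H_t$ if $n\ge7$ and $\Psi_t=H_t-2u_t$ if $n=6$. By assumption, $\Psi_0(x_0)=0$ and $\nabla\Psi_0(x_0)=-b\nu_0$ with $b\ge0$, where we put $b\nu_0=0$ if $x_0\in\Om$. For $t=(t_0,t')\in\R\times\R^n$ take
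\[
g_t=0,\qquad q_t=\chi\cdot\big(t_0+t'\cdot(x-x_0)\big),
\]
where $0\le\chi\le1$ is a cut-off equal to $1$ near $x_0$. If its support is small, then $\partial_tq_t$ is small in $L^{2n}$, so $\partial_tu_t|_{t=0}$ is small in $C^1$. Therefore $t\mapsto(\Psi_t(x_0),\nabla\Psi_t(x_0)+b\nu_0)$ is a local diffeomorphism fixing $0$.

If $x_0\in\Om$, take $\xi=x_0$. If $x_0\in\partial\Om$, take $\xi=x_0-d\nu_0$, where
\[
\gamma\mu^{n-2}d^{1-n}=M'(b+\mu)\mu^2.
\]
In the second case $d^{n-1}=O(\mu^{n-5})$ and $(\mu/d)^{n-1}=O(\mu^3)$, so $d\to0$ and $\mu/d\to0$ as $\mu\to0$. In both cases Proposition \ref{est} gives, uniformly in $t\in T$,
\[
\mu^{-2}P\big(e+\tau(x-x_0)\big)\longrightarrow-M'\Big(\tau\Psi_t(x_0)+\frac12e\cdot\big(\nabla\Psi_t(x_0)+b\nu_0\big)\Big).
\]
By Brouwer degree, for small $\mu$ the form $P$ vanishes at some $t=t_\mu$, with $t_\mu\to0$. This is \eqref{goal}.

\medskip

In the two remaining cases $n\le5$, and we take $q_t=0$. By Lemma \ref{jets} we can choose $g_t$ so that the differential of $t\mapsto\cJ u_t$ at $0$ is the identity. We shrink $T$ so that this differential stays within $\frac14$ of the identity on $T$. By \eqref{SJ}, $\cJ u_0=0$.

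\medskip

\noindent\textbf{Case 2: $n\le5$ and $x_0\in\Om$.} Take $\xi=x_0$. By \eqref{expint},
\[
\mu^{-k}P\big(e+\tau(x-x_0)\big)\longrightarrow M\big(k\tau u_t(x_0)+e\cdot\nabla u_t(x_0)\big)
\]
uniformly on $T$. Brouwer degree again gives \eqref{goal}.

\medskip

\noindent\textbf{Case 3: $n\le5$ and $x_0\in\partial\Om$.} Now $t\in\R^n$, and $\mu$ is the additional unknown. Take $\xi=\xi_d=x_0-d\nu_0$. Let $X_0=\frac{x-x_0}{k+1}$ and $X_i=e_i$ for $1\le i\le n-1$. Define
\[
\Phi_d(t)=d^{-1}\big(\cL_{X_i}u_t(\xi_d)\big)_{0\le i\le n-1},\qquad\Phi_{d,\mu}(t)=(Md\mu^k)^{-1}\big(P(X_i)\big)_{0\le i\le n-1}.
\]
The expansions \eqref{taylor} hold uniformly for bounded sets of $C^{2,\beta}$ functions vanishing on $\partial\Om$. Hence $\Phi_d(t)\to-\cJ u_t$ in $C^1(T)$ as $d\to0$. For small $d$, the map $\Phi_d$ therefore has a unique zero $t_d\in T$, and $t_d\to0$. Put
\[
\sigma_d=\nu_0\cdot\nabla u_{t_d}(\xi_d).
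\]

Suppose that $\sigma_d=0$ along a sequence $d\to0$. Then $u_{t_d}$ and its gradient vanish at the interior point $\xi_d$. By \eqref{pot} with $v=u_{t_d}$, this function solves \eqref{eq} with a potential $\tilde h_d$ that tends to $h$ in $C^1$. Case 2 shows that $(\tilde h_d,u_{t_d},\xi_d)$ is realised, and we conclude by closedness.

Otherwise we may assume that $\sigma_d>0$ along a sequence $d\to0$, after replacing $(\vo,g_t)$ by $(-\vo,-g_t)$ if necessary. This is where the sign of the bubble is chosen. Define $\mu_d$ by $\mu_d^k=d^{n-1}$, so that $\mu_d/d\to0$. By \eqref{exptan}, as $d\to0$,
\[
\Phi_{d,\mu}(t)=-\cJ u_t+o(1)\quad\text{uniformly for }t\in T,\ 0<\mu\le\mu_d.
\]
So, for $d$ small, $\Phi_{d,\mu}$ has no zero on $\partial T$ and has nonzero degree. Its zeros tend to $0$ as $d\to0$, uniformly in $\mu\le\mu_d$. We examine the sign of $P(\nu_0)$ at these zeros for the extreme values of $\mu$.

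At $\mu=\mu_d$ we have $\theta=1$. Since $\nabla\vo(x_0)=0$, \eqref{expnor} gives $\mu^{-k}P(\nu_0)=-\gamma/2+o(1)$, which is negative for $d$ small.

Now fix such a $d$ and let $\mu\to0$. By \eqref{expint} at the interior point $\xi_d$, we have $\Phi_{d,\mu}\to\Phi_d$ and $\mu^{-k}P(\nu_0)\to M\nu_0\cdot\nabla u_t(\xi_d)$, uniformly on $T$. The zeros of $\Phi_{d,\mu}$ thus converge to $t_d$. As $\sigma_d>0$, there is $\mu'\in(0,\mu_d)$ such that $P(\nu_0)>0$ at all zeros of $\Phi_{d,\mu'}$.

By the continuation theorem of Leray and Schauder \cite{LS}, the set
\[
\{(t,\mu)\in T\times[\mu',\mu_d]:\ \Phi_{d,\mu}(t)=0\}
\]
contains a connected subset meeting both $\{\mu=\mu'\}$ and $\{\mu=\mu_d\}$. At some point of this subset $P(\nu_0)=0$, and then $P(X)=0$ for all $X$. Letting $d\to0$ gives \eqref{goal}. The proof of Theorem \ref{thD} is complete. \qed

\subsection{Proof of Theorems \ref{thA} and \ref{thB}}

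\begin{proof}[Proof of Theorem \ref{thA}]
Let $x_0$ be a blow-up point of an energy-bounded perturbed sequence. Some subsequence blows up at $x_0$ and satisfies \eqref{A}, so $x_0\in\cZ(h)$ by Theorem \ref{thC}. Conversely, if $x_0\in\cZ(h)$, Theorem \ref{thD} with $\vo\equiv0$ gives a perturbed sequence that blows up at $x_0$ with $E(\va)\to K_n^{-n}$. Finally, a perturbed sequence without blow-up points is bounded in $L^\infty$, hence compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $v$ solve \eqref{eq}. Testing the equation with $v_\pm$ shows that $E(v_\pm)\ge I_h(\Om)^{n/2}$ whenever $v_\pm\not\equiv0$. If $v\not\equiv0$ has one sign, then $\cS(v)=\emptyset$ by the strong maximum principle and Hopf's lemma. Hence $\Lambda_h\ge2I_h(\Om)^{n/2}$.

For (a) and (b), suppose that $\|\va\|_\infty\to\infty$ along a subsequence with weak limit $\vo$. We claim that \eqref{one} holds with $\vo\not\equiv0$. In case (a), \eqref{one} follows from \eqref{struwe}. If $\vo\equiv0$, then one of $(\va)_\pm$ tends to $0$ in $L^{2^*}$, which contradicts $E((\va)_\pm)\ge I_{h_\alpha}(\Om)^{n/2}\ge c>0$. In case (b), Proposition \ref{zero} gives $\vo\not\equiv0$. So $E(\vo)\ge I_h(\Om)^{n/2}$, and \eqref{struwe} applies again. In both cases Theorem \ref{thD} gives $\cS(\vo)\neq\emptyset$. Hence
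\[
\lim E(\va)=K_n^{-n}+E(\vo)\ge K_n^{-n}+\Lambda_h,
\]
a contradiction.

For (c), take nonzero solutions $v^j$ with $\cS(v^j)\ne\emptyset$ and $E(v^j)\to\Lambda_h$. For each $j$, Theorem \ref{thD} gives a blowing-up perturbed sequence with weak limit $v^j$ and with energy tending to $K_n^{-n}+E(v^j)$. Its terms eventually change sign, because $v^j$ does. A diagonal argument concludes the proof.
\end{proof}

\begin{rem}
Let $n\ge7$, let $-\Delta+h$ be coercive and let $I_h(\Om)<K_n^{-2}$. If $\cZ(h)\ne\emptyset$, apply Theorem \ref{thD} with a positive ground state $\vo$ and the sign $-$. This gives sign-changing blow-up exactly at the level \eqref{old}. So the condition $\cZ(h)=\emptyset$ is optimal even in the setting of \cite{CAP}.
\end{rem}

\begin{rem}\label{examples}
Let $\Om$ be the unit ball and $3\le n\le5$.

(1) $\Lambda_h$ can be arbitrarily small with $-\Delta+h$ coercive. Let $\Om'=\Om\cap\{x_1>0,\,x_2>0\}$. Let $\zeta\ge0$ be smooth and even in $x_1$ and in $x_2$, with zero set consisting of a closed ball contained in $\Om'$ and its three reflections. As $A\to\infty$, the first Dirichlet eigenvalues $\lambda_A$ and $\lambda'_A$ of $-\Delta+A\zeta$ in $\Om$ and in $\Om'$ have the same limit, namely the first eigenvalue of that ball. For $h=A\zeta-\lambda_A+A^{-1}$, the operator $-\Delta+h$ is coercive, and
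\[
I_h(\Om')\le(\lambda'_A-\lambda_A+A^{-1})|\Om'|^{2/n}\to0.
\]
For $A$ large, $I_h(\Om')$ is attained \cite{BN}. Odd reflections of the ground state give a solution $v$ in $\Om$ with $0\in\cS(v)$ and $E(v)=4I_h(\Om')^{n/2}$.

(2) Let $n\in\{4,5\}$ and $h\equiv0$. By Pohozaev's identity and unique continuation there is no nonzero solution, so $\Lambda_h=\infty$. Odd reflections of the ground states \cite{BN} of the half-ball with $h_\alpha\equiv-1/\alpha$ form a perturbed sequence of sign-changing solutions with $E(\va)\to2K_n^{-n}$. This sequence cannot be compact.
\end{rem}

\appendix

\section{Technical results}\label{app}

\subsection{Proof of Proposition \ref{red}}

We drop the index $t$. All limits are taken as $\mu/d\to0$, uniformly in $t\in T$. Let $V\in H^1_0(\Om)$ solve $-\Delta V=U^p$. Then $0\le V\le U$ and $\|V-U\|_{H^1(\Om)}\to0$. Let $Y_0=x-\xi$, let $Y_1,\dots,Y_n$ be $\mu$ times the coordinate vectors, and let $Z_j=\cL_{Y_j}U$. We have $|Z_j|\le CU$. The rescaled functions $\tilde Z_j=\mu^kZ_j(\xi+\mu\,\cdot)$ do not depend on $(\mu,\xi)$ and are orthogonal in $L^2(U_0^{p-1}dx)$. They span the kernel of $-\Delta-pU_0^{p-1}$ in $D^{1,2}(\R^n)$, see \cite{Rey,BE}. With $R(w)$ as in \eqref{RN}, define $\mathcal G:H^1_0\times\R^{n+1}\to H^{-1}\times\R^{n+1}$ by
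\[
\mathcal G(\phi,c)=\Big(R(V+\phi)-\sum_jc_jU^{p-1}Z_j,\ \Big(\int_\Om U^{p-1}Z_j\phi\Big)_j\Big).
\]
This map is $C^1$. Its differential is uniformly continuous on bounded sets, uniformly in the parameters. We have
\begin{align*}
|f(u+V)-f(u)-f(V)|&\le C(V+V^{p-1}),\\
|f'(u+V)-f'(u)-f'(V)|&\le C\big(1+V^{(p-2)_+}\big).
\end{align*}
Since $V\to0$ in $L^q$ for $q<2^*$, the first expression tends to $0$ in $L^{2n/(n+2)}$. The second tends to $0$ in measure and is bounded in $L^q$ for some $q>n/2$, so it tends to $0$ in $L^{n/2}$. Thus $\mathcal G(0,0)\to0$, and $R'(V)=L_t-pU^{p-1}+o(1)$ in operator norm.

We claim that $D\mathcal G(0,0)$, which is Fredholm of index zero, has a uniformly bounded inverse for $\mu/d$ small. Otherwise there is a sequence with $\mu/d\to0$, $t$ convergent, $\|\phi\|_{H^1_0}+|c|=1$ and $D\mathcal G(0,0)(\phi,c)\to0$. Any weak limit of $\phi$ lies in the kernel of the limiting operator $L_t$, so $\phi\to0$ in $L^2$. A weak limit $\tilde\phi$ of $\mu^k\phi(\xi+\mu\,\cdot)$ in $D^{1,2}(\R^n)$ satisfies
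\[
-\Delta\tilde\phi-pU_0^{p-1}\tilde\phi=\sum_j(\lim c_j)U_0^{p-1}\tilde Z_j,\qquad\int_{\R^n}U_0^{p-1}\tilde Z_j\tilde\phi=0.
\]
Testing with $\tilde Z_j$ gives $c\to0$, and then $\tilde\phi=0$. Hence $\int U^{p-1}\phi^2\to0$. Testing the equation of $\phi$ with $\phi$ now gives $\|\phi\|_{H^1_0}\to0$, a contradiction.

The contraction principle yields a zero $(\phi,c)$ of $\mathcal G$ that is continuous in the parameters and tends to $0$. Set $w=V+\phi$. Then $R=\sum c_jU^{p-1}Z_j$, and $w\in C^2(\oOm)$ by \cite{BK} and Schauder theory.

It remains to check the last inequality in (B2). The Green function of $L_t$ is bounded in absolute value by $C|x-x'|^{2-n}$. To see this, write $L_t=-\Delta+a$ and $\Gamma=(-\Delta)^{-1}$. Then
\[
L_t^{-1}=\sum_{j<2J}(-\Gamma a)^j\Gamma+(\Gamma a)^JL_t^{-1}(a\Gamma)^J,
\]
and for $J$ large the last term is bounded from $L^1$ to $L^\infty$. Now $L_tw=N+R$, and $|N|\le\ve|w|+C_\ve|w|^p$ for every $\ve>0$. So \eqref{absorb} gives $|w|\le C\,\cI(|w|^p+U^p)$, and (i) is proved.

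By Lemma \ref{poho} with $O=\Om$,
\[
P(X)=\sum_jc_j\int_\Om U^{p-1}Z_j\,\cL_Xw,
\]
which is continuous in the parameters. By Proposition \ref{est}(i), the matrix with entries $\int_\Om U^{p-1}Z_j\cL_{Y_i}w$ converges to the invertible matrix with entries $\int_{\R^n}U_0^{p-1}\tilde Z_j\tilde Z_i$. For $\ve_0$ small, $P=0$ thus forces $c=0$. This proves (ii). \qed

\subsection{Proof of Lemma \ref{jets}}

Since $n\le5$, the potential of $L$ is $C^1$. Let $a$ be a vector such that $\ell(g)=a\cdot\cJ L^{-1}g$ vanishes on $C_c^\infty(\omega)$. We must show that $a=0$.

By Schauder theory, $\ell$ is continuous on $C^{0,1/2}(\oOm)$. If $g$ vanishes in a fixed neighbourhood of $x_0$, local elliptic estimates give $|\ell(g)|\le C\|g\|_2$. So there is $z\in L^2_{loc}(\oOm\setminus\{x_0\})$ such that $\ell(g)=\int zg$ whenever $g$ vanishes near $x_0$. Taking $g=L\psi$ with $\psi\in C_c^\infty(\Om\setminus\{x_0\})$ shows that $Lz=0$ in the connected set $\Om\setminus\{x_0\}$. As $z=0$ in $\omega$, unique continuation gives $z\equiv0$.

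A Lipschitz function $g$ with $g(x_0)=0$ is a limit in $C^{0,1/2}$ of functions vanishing near $x_0$. Hence $\ell(g)=0$ for every such $g$. It follows that $a\cdot\cJ\psi=0$ for every $\psi\in C^\infty(\oOm)$ with $\psi=0$ on $\partial\Om$ and $L\psi(x_0)=0$.

The condition $L\psi(x_0)=0$ can be arranged without changing $\cJ\psi$. It suffices to add to $\psi$ a multiple of $\chi|x-x_0|^2$ if $x_0\in\Om$, or of $\chi\rho^2$ if $x_0\in\partial\Om$, where $\rho=d(\cdot,\partial\Om)$ and $\chi$ is a cut-off near $x_0$. Finally, $\cJ\psi$ takes every value. This is clear if $x_0\in\Om$, and if $x_0\in\partial\Om$ it follows from
\[
\cJ(\chi\rho\varphi)=-\big(\varphi,\partial_{e_1}\varphi,\dots,\partial_{e_{n-1}}\varphi\big)(x_0)\quad\text{for smooth }\varphi.
\]
Hence $a=0$. \qed

\end{document}
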